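\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\id{\operatorname{Id}}
\newcommand\rmi{\mathrm{i}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE\textbf{Jordan obstruction for homogeneous potentials and the Cayley--Hamilton identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a homogeneous potential of degree $k\neq 0,\pm2$ whose Hamiltonian
system is completely integrable, and let $V'(c)=c\neq0$. Duval and Maciejewski
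proved that the Jordan blocks of $V''(c)$ have size at most two, and that size
two is excluded for certain eigenvalues. We give a short proof of their theorem,
including the list of admissible eigenvalues and the statement for $k=\pm2$. The
monodromy matrices of the scalar variational equation are entire functions of
the eigenvalue. A Jordan block of size $d$ forces certain commutators of these
$2\times2$ matrices to vanish to order $d$. The Cayley--Hamilton identity factors
two such commutators, and the theorem follows by counting zeros.
\end{abstract}

\section{Introduction}

\subsection{The Morales--Ramis conditions}

The link between integrability and linear differential equations is provided by
the following result of~\cite{MR1}.

\begin{theorem}[Morales--Ramis]\label{thm:MR}
Let $\Gamma$ be a non-stationary phase curve of a holomorphic Hamiltonian system
with $n$ degrees of freedom. Suppose that the system has $n$ independent commuting
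first integrals, meromorphic in a connected neighbourhood of $\Gamma$. Then the
differential Galois group of the variational equation along $\Gamma$, over the
field of meromorphic functions on $\Gamma$, has Abelian identity component.
\end{theorem}

We apply it to
\[
 H=\frac12\sum_{i=1}^n p_i^2+V(q),\qquad (q,p)\in\C^{2n},
\]
where $V$ is homogeneous of degree $k\in\Z\setminus\{0\}$. Fix a \emph{proper
Darboux point}, that is, a point $c\neq0$ at which $V$ is holomorphic and
$V'(c)=c$. It determines the phase curve
\[
 \Gamma=\Bigl\{(\varphi c,\psi c)\;\Big|\;\varphi\neq0,\ \
 \psi^2=\frac2k(1-\varphi^k)\Bigr\},
\]
on which $\dot\varphi=\psi$ and $\dot\psi=-\varphi^{k-1}$. We call $H$
\emph{integrable} if the hypothesis of Theorem~\ref{thm:MR} holds for this curve.
The variational equation (VE) along $\Gamma$ is
\begin{equation}\label{eq:VE}
 \ddot\eta=-\varphi^{k-2}A\eta,\qquad A:=V''(c),\quad \eta\in\C^n .
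\end{equation}
To a complex number $\lambda$ we attach a number $\tau$, defined up to sign by
\begin{equation}\label{eq:tau}
 \lambda=\frac k2\,\tau^2-\frac{(k-2)^2}{8k}.
\end{equation}
For integrable $H$ and diagonalizable $A$, Morales and Ramis~\cite{MR2} deduced
from Kimura's classification~\cite{Ki} that $(k,\lambda)$ lies in
Table~\ref{tab} for every eigenvalue $\lambda$ of $A$.

\begin{table}[ht]
\caption{The Morales--Ramis table, with rows numbered as in~\cite{DM}. Here
$p\in\Z$.}\label{tab}
\centering
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Row & $k$ & $\pm\tau$ & $\lambda$\\
\hline
1 & $\pm2$ & arbitrary & arbitrary\\
\hline
2 & $|k|\ge3$ & $p-\frac12+\frac1k$ & $p+\frac k2p(p-1)$\\
3 & $1$ & $p+\frac12$ & $p+\frac12p(p-1)$, \ $p\neq-1,0$\\
4 & $-1$ & $p-\frac32$ & $p-\frac12p(p-1)$, \ $p\neq1,2$\\
\hline
5 & $1$ & $\frac12$ & $0$\\
6 & $-1$ & $\frac12$ & $1$\\
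\hline
7 & $|k|\ge3$ & $p+\frac12$ & $\frac12\bigl(\frac{k-1}k+p(p+1)k\bigr)$\\
\hline
8--11 & $3$ & $p+\frac13,\ p+\frac14,\ p+\frac15,\ p+\frac25$ & $-\frac1{24}+\frac32\tau^2$\\
12--15 & $-3$ & $p+\frac13,\ p+\frac14,\ p+\frac15,\ p+\frac25$ & $\frac{25}{24}-\frac32\tau^2$\\
16 & $4$ & $p+\frac13$ & $-\frac18+2\tau^2$\\
17 & $-4$ & $p+\frac13$ & $\frac98-2\tau^2$\\
18, 19 & $5$ & $p+\frac13,\ p+\frac25$ & $-\frac9{40}+\frac52\tau^2$\\
20, 21 & $-5$ & $p+\frac13,\ p+\frac25$ & $\frac{49}{40}-\frac52\tau^2$\\
\hline
\end{tabular}
\end{table}

\subsection{The theorem of Duval and Maciejewski}

A complex symmetric matrix need not be diagonalizable. Write $B(\lambda,d)$ for
the Jordan block of size $d$ with eigenvalue $\lambda$. Our purpose is to give a
simple proof of the main theorem of~\cite{DM}.

\begin{theorem}[Duval--Maciejewski]\label{thm:main}
Let $k\in\Z\setminus\{-2,0,2\}$, let $c$ be a proper Darboux point, and suppose
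that $H$ is integrable. Then every Jordan block $B(\lambda,d)$ of $V''(c)$ has
the following properties.
\begin{enumerate}
\item The pair $(k,\lambda)$ occurs in Table~\ref{tab}.
\item Its size satisfies $d\le2$.
\item If $d=2$, then $(k,\lambda)$ occurs in one of the rows 5--21.
\end{enumerate}
If $k=\pm2$, then the differential Galois group of~\eqref{eq:VE} has Abelian
identity component, whatever the matrix $V''(c)$ is.
\end{theorem}

\begin{remark}
The only proof of the whole theorem known to us is the original one; the later
accounts~\cite{CDMP,MP} quote it. That proof develops one Picard--Vessiot
criterion for blocks of size two and another for blocks of size three. It then
shows that certain integrals are not algebraic, treating separately the additive,
cyclic, dihedral and remaining finite Galois groups. Its tools include the
Ostrowski--Kolchin theorem, a fourth order auxiliary equation and Jacobi
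polynomials. Below, all of this is replaced by the two
identities~\eqref{eq:comm}, which hold for every $k$ and apply to blocks of every
size. We neither solve the VE nor determine its Galois group.

Several ingredients are borrowed. The change of variable $z=\varphi^k$, and the
use of the traces of the resulting monodromy matrices in questions of
integrability, are due to Yoshida~\cite{Yo}. Studying a hypergeometric group
through the traces of two generators is classical, see Churchill~\cite{Ch}, and
Section~\ref{sec:eig} is a version of the classical argument behind Schwarz's
list. The comparison of monodromy and Galois groups for this VE is discussed by
Combot~\cite{Co1}, who has also used commutators of monodromy operators for higher
variational equations~\cite{Co2}. The contribution of this paper is to let the
eigenvalue vary, and to bound the size of a block by the order of a zero of an
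explicit commutator.
\end{remark}

\subsection{VE and the hypergeometric equation}

For $z=\varphi^k$ we have $\dot z^2=2kz(1-z)\varphi^{k-2}$ and
$\ddot z=[2(k-1)-(3k-2)z]\varphi^{k-2}$. Thus, with primes denoting $d/dz$,
equation~\eqref{eq:VE} becomes
\begin{equation}\label{eq:sys}
 2kz(1-z)\eta''+[2(k-1)-(3k-2)z]\eta'+A\eta=0 .
\end{equation}
This system has regular singularities at $0$, $1$, $\infty$ and no others. We
denote its monodromy group by $\cM$. Replacing $A$ by a complex parameter gives the
hypergeometric equation
\begin{equation}\label{eq:hyp}
 2kz(1-z)x''+[2(k-1)-(3k-2)z]x'+\lambda x=0 ,
\end{equation}
whose exponents are
\begin{equation}\label{eq:exp}
 0,\ \frac1k\ \text{ at } z=0,\qquad 0,\ \frac12\ \text{ at } z=1,\qquad
 \frac14-\frac1{2k}\pm\frac\tau2\ \text{ at } z=\infty .
\end{equation}

\subsection{Generalities on monodromy and finite groups}\label{sec:gen}

A group is \emph{virtually Abelian} if it has an Abelian subgroup of finite index.
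Such a subgroup can always be chosen normal. Apart from Theorem~\ref{thm:MR} and
the elementary theory of linear differential equations, we use the following
classical facts.
\begin{itemize}
\item The monodromy group of a linear system is contained in its differential
Galois group. For a system over $\C(z)$ with only regular singularities, it is
Zariski dense in that group (Schlesinger, see~\cite[Theorem~5.8]{PS}).
\item A finite subgroup of $\mathrm{PSL}(2,\C)$ either preserves a pair of points
of $\mathbb{P}^1$ (the cyclic and dihedral groups), or is isomorphic to
$\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ (Klein~\cite{Kl}).
\end{itemize}

\begin{proposition}\label{prop:va}
If $H$ is integrable, then $\cM$ is virtually Abelian.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:MR} the Galois group of~\eqref{eq:VE} is virtually Abelian,
and hence so is its monodromy group along $\Gamma$. The map $z=\varphi^k$ makes
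$\Gamma\setminus\{\psi=0\}$ an unramified covering of $\C\setminus\{0,1\}$ of
degree $2|k|$. So the loops which lift to loops on $\Gamma$ give a virtually
Abelian subgroup of finite index in $\cM$.
\end{proof}

\subsection{Plan}

In Section~\ref{sec:theory} we derive two upper bounds for the size of a Jordan
block. In Section~\ref{sec:blocks} we evaluate them. In Section~\ref{sec:eig} we
recover Table~\ref{tab}, which completes the proof for $k\neq\pm2$. The degrees
$k=\pm2$ are treated in Section~\ref{sec:two}.

\section{Theory for Jordan blocks of any size}\label{sec:theory}

Let $\cO$ be the ring of entire functions of $\lambda$. Write~\eqref{eq:hyp} as a
first order system for $(x,x')$, and let $X(z,\lambda)$ be its fundamental matrix
with $X(\frac12,\lambda)=\id$. The system depends polynomially on $\lambda$, so
every analytic continuation of $X$ is entire in $\lambda$. Hence the monodromy
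matrices $M_0$, $M_1$ of the standard positive loops around $0$ and $1$ have
entries in $\cO$. We put
\[
 a:=e^{-\pi\rmi/k}M_0,\qquad b:=\rmi M_1,\qquad G:=\langle a,b\rangle ,
\]
and
\[
 D:=ab-ba,\qquad \Delta:=\det D,\qquad T:=\tr(ab).
\]
We denote by $G(\lambda_0)$ the group of values at $\lambda_0$ of the elements of
$G$. The order of vanishing at $\lambda_0$ is written $\ord$; for a matrix, it is
the least order of an entry. Finally, $S_m$ is the Chebyshev polynomial of degree
$m-1$ given by
\[
 S_m(2\cos\theta)=\frac{\sin m\theta}{\sin\theta}.
\]

The goal of this section is the following criterion.

\begin{theorem}\label{thm:crit}
Let $k\neq\pm2$, let $\cM$ be virtually Abelian, and let $B(\lambda_0,d)$ be a
Jordan block of $A$. Then $G(\lambda_0)$ is virtually Abelian, and for some
$m\ge1$,
\begin{align}
 d&\le\ord D+2\ord S_m(T),\label{eq:b1}\\
 d&\le\ord D+\ord S_m(T)+\ord S_m(2-\Delta).\label{eq:b2}
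\end{align}
\end{theorem}

\subsection{Traces and commutators}

By~\eqref{eq:exp}, the eigenvalues of $M_0$ are $1$ and $e^{2\pi\rmi/k}$, and
those of $M_1$ are $1$ and $-1$. The product $M_0M_1$ is conjugate to the inverse
of the local monodromy at infinity, so its eigenvalues are
$-\rmi e^{\pi\rmi/k}e^{\pm\pi\rmi\tau}$. Therefore $G\subset\mathrm{SL}(2,\cO)$,
and
\begin{equation}\label{eq:tr}
 \alpha:=\tr a=2\cos\frac\pi k,\qquad \tr b=0,\qquad T=2\cos\pi\tau .
\end{equation}
We write $[f_1,f_2]=f_1f_2-f_2f_1$, and consider three elements of $G$:
\[
 g:=ab,\qquad h:=ba,\qquad u:=gh^{-1}.
\]

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{eq:Delta}
 \Delta=2-\tr u=4\sin^2\frac\pi k-T^2,
\end{equation}
and, for every $m\ge1$,
\begin{equation}\label{eq:comm}
\begin{aligned}
 {[g^m,h^m]}&=\alpha\,S_m(T)^2\,Db,\\
 [g^m,u^m]&=-\alpha\,S_m(T)\,S_m(2-\Delta)\,gDb .
\end{aligned}
\end{equation}
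\end{lemma}

\begin{proof}
The Cayley--Hamilton identity gives $a^2=\alpha a-\id$, $b^2=-\id$ and
$h^{-1}=T\id-h$. In particular $gh=-a^2$, so
\[
 \tr u=T^2-\tr(gh)=T^2+\alpha^2-2 .
\]
Since $D=(u-\id)h$, we have $\Delta=\det(u-\id)=2-\tr u$. This
proves~\eqref{eq:Delta}. Next,
\begin{align*}
 [g,h]&=-a^2-ba^2b=-\alpha(a+bab)=\alpha Db,\\
 [g,u]&=g[g,h^{-1}]=-g[g,h]=-\alpha\,gDb .
\end{align*}
For $f\in\mathrm{SL}(2,\cO)$, the Cayley--Hamilton identity gives by induction
$f^m=S_m(\tr f)f-S_{m-1}(\tr f)\id$, with $S_0=0$. Hence
\[
 [f_1^m,f_2^m]=S_m(\tr f_1)\,S_m(\tr f_2)\,[f_1,f_2],
\]
and~\eqref{eq:comm} follows.
\end{proof}

\subsection{From the scalar equation to the system}

If $F=(F_{ij})$ is a $2\times2$ matrix over $\cO$, we denote by $F(A)$ the
$2n\times2n$ block matrix $(F_{ij}(A))$.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item The map $F\mapsto F(A)$ is a ring homomorphism. If $F(A)=0$ and
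$B(\lambda_0,d)$ is a Jordan block of $A$, then $\ord F\ge d$.
\item The group $\cM$ is virtually Abelian if and only if $G(A)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f\in\cO$, the matrix $f(B(\lambda_0,d))$ is triangular, and its
successive diagonals carry the first $d$ Taylor coefficients of $f$ at
$\lambda_0$. Both assertions follow.

(2) The same description shows that substituting $A$ for $\lambda$ commutes with
$d/dz$ and with analytic continuation in $z$. So $X(z,A)$ is a fundamental matrix
of~\eqref{eq:sys}, and $\cM=\langle M_0(A),M_1(A)\rangle$. Thus $\cM$ and $G(A)$
generate the same group once the non-zero scalar matrices are adjoined. Virtual
Abelianity is preserved both by adjoining scalars and by passing to subgroups.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

By Lemma~\ref{lem:sub}, the group $G(A)$ is virtually Abelian, and $G(\lambda_0)$
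is a quotient of it. Let $m$ be the index of a normal Abelian subgroup of finite
index in $G(A)$. This subgroup contains all $m$-th powers, so both
commutators~\eqref{eq:comm} become zero when $A$ is substituted for $\lambda$.
Hence both vanish to order at least $d$ at $\lambda_0$. Since $k\neq\pm2$, we have
$\alpha\neq0$. The matrices $b$ and $g$ are invertible over $\cO$ and do not
affect the order. This gives~\eqref{eq:b1} and~\eqref{eq:b2}.\qed

\section{Elimination of the Jordan blocks}\label{sec:blocks}

In this section $k\neq\pm2$. We prove the following.

\begin{theorem}\label{thm:blocks}
Let $\cM$ be virtually Abelian, and let $B(\lambda_0,d)$ be a Jordan block of $A$.
Then $d\le2$. If $(k,\lambda_0)$ is in row 2, 3 or 4 of Table~\ref{tab}, then
$d=1$.
\end{theorem}

\subsection{Orders of vanishing}

\begin{lemma}\label{lem:ord}
Let $\lambda_0\in\C$ and $m\ge1$.
\begin{enumerate}
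\item $\Delta(\lambda_0)=0$ if and only if $(k,\lambda_0)$ is in one of the rows
2--6.
\item $\ord S_m(T)\le1$.
\item $\ord D\le1$, and $\ord D=0$ unless $(k,\lambda_0)$ is in row 5 or 6.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:tr} and~\eqref{eq:Delta}, $\Delta=0$ means
$\cos\pi\tau=\pm\sin(\pi/k)$. This says that one of the numbers $\pm\tau$ belongs
to $\Z-\frac12+\frac1k$, which describes rows 2--6.

(2) If $T(\lambda_0)\neq\pm2$, then $\tau\notin\Z$ at $\lambda_0$, so that
\[
 \frac{dT}{d\lambda}=-\frac{2\pi\sin\pi\tau}{k\tau}\neq0 .
\]
Thus $T$ is a local coordinate wherever $T\neq\pm2$. The roots of $S_m$ are the
numbers $2\cos(j\pi/m)$ with $0<j<m$. They are simple and different from $\pm2$,
and the claim follows.

(3) As a polynomial in $T$, the function $\Delta$ has the roots
$\pm2\sin(\pi/k)$. These differ from $\pm2$, and they coincide only if $|k|=1$.
So $\ord\Delta\le1$ for $|k|\ge3$, and $\ord\Delta\le2$ for $|k|=1$. But
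$2\ord D\le\ord\det D=\ord\Delta$. Hence $\ord D=0$ for $|k|\ge3$, and
$\ord D\le1$ for $|k|=1$.

It remains to consider $|k|=1$ and $D(\lambda_0)=0$. Then $M_0(\lambda_0)$
commutes with $M_1(\lambda_0)$, which has distinct eigenvalues, so
$M_0(\lambda_0)$ is diagonalizable. Its only eigenvalue is $1$, so it is the
identity. Thus all solutions of~\eqref{eq:hyp} with $\lambda=\lambda_0$ are
meromorphic at $z=0$, and each of the exponents $0$ and $1/k$ is the order of some
solution. For $k=1$, insert the solution $x=1+O(z)$ into~\eqref{eq:hyp}: the
constant term gives $\lambda_0=0$. For $k=-1$, insert $x=z^{-1}+O(1)$: the
coefficient of $z^{-1}$ gives $\lambda_0=1$. These are rows 5 and 6.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

If $\Delta(\lambda_0)\neq0$, then $(k,\lambda_0)$ is not in rows 2--6, and
$\ord D=0$. So~\eqref{eq:b1} gives $d\le2$.

If $\Delta(\lambda_0)=0$, then $S_m(2-\Delta)$ takes at $\lambda_0$ the value
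$S_m(2)=m\neq0$. So~\eqref{eq:b2} gives $d\le\ord D+1$. By Lemma~\ref{lem:ord},
this bound is at most $2$, and it equals $1$ in rows 2, 3 and 4.\qed

\section{Elimination of the eigenvalues outside Table~\ref{tab}}\label{sec:eig}

The next result is due to Morales and Ramis~\cite{MR2}. The trace formulae give a
short proof which does not use Kimura's classification.

\begin{theorem}\label{thm:eig}
If $k\neq\pm2$ and $G(\lambda_0)$ is virtually Abelian, then $(k,\lambda_0)$
occurs in Table~\ref{tab}.
\end{theorem}

\begin{proof}
All functions are evaluated at $\lambda_0$, and $G_0:=G(\lambda_0)$. If
$\Delta=0$, we are in rows 2--6. If $\Delta\neq0$ and $T=0$, then $|k|\ge3$
by~\eqref{eq:Delta}, and $\tau\in\frac12+\Z$, which is row 7. From now on
$\Delta\neq0$ and $T\neq0$.

\emph{First step: $G_0$ preserves no set of one or two lines in $\C^2$.}
A matrix which interchanges two lines has trace zero. As $a$ and $ab$ have
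non-zero traces, they would fix each line of such a set. Then so would $b$. The
matrix $D$ would vanish on these lines, contrary to $\Delta\neq0$.

\emph{Second step: $G_0$ is finite.}
Let $N$ be a normal Abelian subgroup of finite index, and suppose that $f\in N$ is
not scalar. Every conjugate of $f$ in $G_0$ commutes with $f$, and commuting
non-scalar $2\times2$ matrices have the same eigenlines. So $G_0$ preserves the
set of eigenlines of $f$, which the first step forbids. Hence
$N\subset\{\pm\id\}$.

\emph{Third step: the list.}
By the first step and Klein's theorem, the image of $G_0$ in $\mathrm{PSL}(2,\C)$
is $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. Its elements have order at
most $5$, and the orders $4$ and $5$ do not both occur. Since $g$ and $u$ have
finite order, $\tau$ is rational and $\tr u\le2$. Thus $\Delta>0$, that is,
$|\cos\pi\tau|<\sin(\pi/|k|)$. It follows that $|k|\ge3$ and that the distance
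$\delta$ from $\tau$ to $\Z$ satisfies
\begin{equation}\label{eq:delta}
 \frac12-\frac1{|k|}<\delta<\frac12 ,
\end{equation}
where the upper bound comes from $T\neq0$. The eigenvalues of $a$ and $g$ are
$e^{\pm\pi\rmi/k}$ and $e^{\pm\pi\rmi\tau}$. So the orders of their images are
$|k|$ and the denominator of $\delta$, respectively. Consequently
$|k|\in\{3,4,5\}$ and $\delta\in\{\frac15,\frac14,\frac13,\frac25\}$.
\begin{itemize}
\item For $|k|=3$, these four values are rows 8--15.
\item For $|k|=4$, the denominator $5$ cannot occur, and~\eqref{eq:delta}
excludes $\frac14$. So $\delta=\frac13$, which gives rows 16 and 17.
\item For $|k|=5$, \eqref{eq:delta} leaves $\delta=\frac13$ and $\delta=\frac25$,
which give rows 18--21.\qedhere
\end{itemize}
\end{proof}

\paragraph{Conclusion.}
Let $k\neq\pm2$ and let $H$ be integrable. By Proposition~\ref{prop:va}, the group
$\cM$ is virtually Abelian. Theorems~\ref{thm:crit} and~\ref{thm:eig} give
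point~1 of Theorem~\ref{thm:main}. Points~2 and~3 then follow from
Theorem~\ref{thm:blocks}.

\section{Potentials of degree $k=\pm2$}\label{sec:two}

The last assertion of Theorem~\ref{thm:main} corresponds to the vanishing of the
factor $\alpha$ in~\eqref{eq:comm}.

\begin{proposition}
Let $k=\pm2$ and let $A$ be arbitrary. Then the differential Galois group
of~\eqref{eq:VE} has Abelian identity component. This holds over
$\C(\varphi,\dot\varphi)$ and over the field of meromorphic functions on $\Gamma$.
\end{proposition}

\begin{proof}
Here $\tr a=\tr b=0$, so $a^2=b^2=-\id$ and $bgb^{-1}=ba=g^{-1}$. Since $g$ and
$b$ generate $G$, the Abelian subgroup $\langle g,-\id\rangle$ has index at most
two in $G$. By Lemma~\ref{lem:sub}, the group $\cM$ is virtually Abelian, and so
is its Zariski closure. By Schlesinger's theorem, this closure is the Galois group
of~\eqref{eq:sys} over $\C(z)$.

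Both base fields in the statement contain $\C(z)$, and on them $d/dt=\dot z\,d/dz$.
Enlarging the base field replaces the Galois group by a closed subgroup. So the
Galois group of~\eqref{eq:VE} has a closed Abelian subgroup of finite index, and
this subgroup contains the identity component.
\end{proof}

Theorem~\ref{thm:main} is now proved in full.

\begin{thebibliography}{99}

\bibitem{CDMP} G.~Casale, G.~Duval, A.~J.~Maciejewski and M.~Przybylska,
\emph{Integrability of natural Hamiltonian systems with homogeneous potentials of
degree zero}, arXiv:0903.5199.

\bibitem{Ch} R.~C.~Churchill, \emph{Two generator subgroups of
$\mathrm{SL}(2,\C)$ and the hypergeometric, Riemann, and Lam\'e equations},
J. Symbolic Comput. \textbf{28} (1999), 521--545.

\bibitem{Co1} T.~Combot, \emph{A note on algebraic potentials and Morales--Ramis
theory}, arXiv:1209.4747.

\bibitem{Co2} T.~Combot, \emph{Integrability conditions at order 2 for homogeneous
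potentials of degree $-1$}, arXiv:1109.5686; and \emph{Meromorphically integrable
homogeneous potentials with multiple Darboux points}, arXiv:1301.6621.

\bibitem{DM} G.~Duval and A.~J.~Maciejewski, \emph{Jordan obstruction to the
integrability of Hamiltonian systems with homogeneous potentials}, Ann. Inst.
Fourier \textbf{59} (2009), 2839--2890; arXiv:0902.0891.

\bibitem{Ki} T.~Kimura, \emph{On Riemann's equations which are solvable by
quadratures}, Funkcial. Ekvac. \textbf{12} (1969), 269--281.

\bibitem{Kl} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung
der Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem{MP} A.~J.~Maciejewski and M.~Przybylska, \emph{Differential Galois theory
and integrability}, arXiv:0912.1046.

\bibitem{MR1} J.~J.~Morales-Ruiz and J.-P.~Ramis, \emph{Galoisian obstructions to
integrability of Hamiltonian systems I}, Methods Appl. Anal. \textbf{8} (2001),
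33--95.

\bibitem{MR2} J.~J.~Morales-Ruiz and J.-P.~Ramis, \emph{A note on the
non-integrability of some Hamiltonian systems with a homogeneous potential},
Methods Appl. Anal. \textbf{8} (2001), 113--120.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, Berlin, 2003.

\bibitem{Yo} H.~Yoshida, \emph{A criterion for the non-existence of an additional
integral in Hamiltonian systems with a homogeneous potential}, Physica D
\textbf{29} (1987), 128--142.

\end{thebibliography}

\end{document}
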